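\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsmath}
\usepackage{latexsym}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\demo}{\noindent {\it Proof. }}

\title{The twisted conjugacy problem is unsolvable\\ in free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every free solvable group of finite rank at least 3 and derived length at least 3 has an automorphism
with a non-recursive twisted conjugacy class. The corresponding cyclic extension has unsolvable conjugacy problem, and
so does the full automorphism group. Our automorphism acts trivially on the abelianization, and for such automorphisms
both bounds are best possible. From rank 5 on, it can be chosen to be tame. We also prove that, in rank at least 7 and
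derived length at least 4, no algorithm decides whether a given automorphism has a non-trivial fixed point.
\end{abstract}

\section{Introduction}

The \emph{free solvable group} of rank $r$ and derived length $d$ is the quotient $S_{r,d}=F/F^{(d)}$, where $F$ is the
free group with basis $x_1,\ldots ,x_r$ and $F^{(d)}$ is its $d$-th derived subgroup. An automorphism of $S_{r,d}$ is
an \emph{IA-automorphism} if it acts trivially on the abelianization, and it is \emph{tame} if it is induced by an
automorphism of $F$. All maps and actions will be written on the left.

Given an automorphism $\phi$ of a group $S$, we write $a\sim_{\phi} b$ when $b=\phi(g)ag^{-1}$ for some $g\in S$. The
\emph{$\phi$-twisted conjugacy problem} asks for an algorithm recognizing this relation. It is the part of the
conjugacy problem of the cyclic extension
 $$
S\rtimes_{\phi}\Z=\langle S,\tau \; :\; \tau g\tau^{-1}=\phi(g),\ g\in S\rangle
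 $$
which concerns the coset $S\tau$. The ordinary conjugacy problem in $S_{r,d}$ was solved by Kargapolov and
Remeslennikov~\cite{KR}, and can be solved in polynomial time~\cite{Vas}. We show that the twisted one cannot be solved
at all.

\begin{thm}\label{main}
For all $r\geq 3$ and $d\geq 3$, there is an IA-automorphism $\phi$ of $S_{r,d}$ such that no algorithm decides, given
$a\in S_{r,d}$, whether $1\sim_{\phi} a$. The group $S_{r,d}\rtimes_{\phi}\Z$ has derived length $d$, solvable word
problem and unsolvable conjugacy problem.
\end{thm}

In the neighbouring classes of groups, the known results are positive. The twisted conjugacy problem is solvable in
finitely generated free groups, by Bogopolski, Martino, Maslakova and Ventura~\cite{BMMV} together with~\cite{BM}, and
in polycyclic groups~\cite{BMV, Rom}. Ventura and Roman'kov~\cite{VR} solved it for those endomorphisms of a finitely
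generated metabelian group which are the identity modulo an abelian normal subgroup containing the derived subgroup.
Groups with solvable conjugacy problem and unsolvable twisted conjugacy problem exist by~\cite{BMV}.

For free solvable groups with $d\geq 3$ the question has, to our knowledge, remained open. The closest result is due to
Myasnikov, Nikolaev and Ushakov~\cite{MNU}. Using Kharlampovich's solvable group with unsolvable word
problem~\cite{Kh}, they showed that for $d\geq 3$ and $r$ sufficiently large one cannot decide the solvability of the
equation $a\phi(g)=\psi(g)b$, where $\phi$ and $\psi$ are two \emph{endomorphisms}. In Theorem~\ref{main} one of the
two maps is the identity, the other is a fixed automorphism, and the rank can be 3.

Among IA-automorphisms, Theorem~\ref{main} cannot be improved. The case $d\leq 2$ is covered by~\cite{VR}. If
$r\leq 2$ then every IA-automorphism of $S_{r,d}$ is inner~\cite{BFM}, and twisted conjugacy for an inner automorphism
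reduces to ordinary conjugacy. So we obtain a complete answer for this class.

\begin{cor}
The $\phi$-twisted conjugacy problem is solvable for every IA-automorphism $\phi$ of $S_{r,d}$ if, and only if,
$\min\{r,d\}\leq 2$.
\end{cor}

The proof of Theorem~\ref{main} uses two classical theorems. For a normal subgroup $R$ of $F$ and $g\in F$, let
$Dg\in \Z[F/R]^r$ be the row of left Fox derivatives $\partial g/\partial x_i$, so that $D(gh)=Dg+gDh$. For a row
$\xi$, put $\partial \xi=\sum_i \xi_i(x_i-1)$.

\begin{thm}[Magnus, Fox, \cite{Mag, Fox}]\label{magnus}
We have $\partial Dg=g-1$, and $Dg=0$ if and only if $g\in [R,R]$. The map $D$ induces an isomorphism of left
$\Z[F/R]$-modules from $R/[R,R]$ onto $\ker \partial$.
\end{thm}

\begin{thm}[Minsky, \cite{Min}]\label{minsky}
There is a deterministic machine with two counters for which the set $E$ of those $n\geq 0$ such that the machine,
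started with counter values $(n,0)$, eventually halts is not recursive.
\end{thm}

We fix this set $E$ throughout. The argument has two steps. The first encodes the machine in a single difference
equation. Let $\Z\{y\}=\Z[y_k : k\in \Z]$, and let $\sigma$ be its automorphism $y_k\mapsto y_{k+1}$.

\begin{prop}\label{diff}
There exist a non-zero $f\in \Z\{y\}$ and a computable sequence $\beta_n\in \Z\{y\}$ with the following properties.
\begin{itemize}
\item[(i)] If $n\in E$, then $\beta_n$ lies in the ideal $I$ generated by the $\sigma^k f$, $k\geq 0$.
\item[(ii)] If $n\notin E$, then there is a sequence $(\eta_k)_{k\in \Z}$ of non-negative rationals at which
$\beta_n\neq 0$, while $\sigma^k f=0$ for all $k\in \Z$ and $\sigma^k\beta_n=0$ for all $k<0$.
\end{itemize}
\end{prop}

The second step turns $f$ into a derivation from $F$ to the group ring of $S_{r,d-1}$ with non-recursive image, and
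this image into a twisted conjugacy class. Having only one equation is what allows us to work in rank 3. The same
construction gives the next two results. When automorphisms are the input of an algorithm, they are given by the images
of $x_1,\ldots ,x_r$.

\begin{thm}\label{aut}
For all $r\geq 3$ and $d\geq 3$, the conjugacy problem in $\Aut(S_{r,d})$ is unsolvable.
\end{thm}

\begin{thm}\label{tame}
If $r\geq 5$, the automorphism in Theorem~\ref{main} can be chosen to be tame.
\end{thm}

Thus a free-by-cyclic group $F\rtimes \Z$, which has solvable conjugacy problem by~\cite{BMMV}, may lose this property
on factoring out $F^{(d)}$. In the last section we pass from twisted conjugacy to fixed points, at the cost of two more
generators and one more term of the derived series.

\begin{thm}\label{fix}
For all $r\geq 7$ and $d\geq 4$, there is no algorithm to decide whether a given tame IA-automorphism of $S_{r,d}$
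fixes a non-trivial element.
\end{thm}

For automorphisms of free groups such an algorithm exists~\cite{BM}; for fixed points in free metabelian groups
see~\cite{Sh} and~\cite{Kas}. Since a fixed subgroup is an equalizer, Theorem~\ref{fix} also shows that the homogeneous
Post correspondence problem, in the sense of~\cite{MNU}, is unsolvable in these groups. The result of~\cite{MNU} quoted
above concerns the non-homogeneous one.

\medskip

Some comments on the methods and their scope are in order.

The simulation of Minsky machines by one-sided ideals in group rings of free solvable groups goes back to Umirbaev's
proof~\cite{Um} that subgroup membership is unsolvable for $d\geq 3$. Proposition~\ref{diff} is related to the theorem
of Pogudin, Scanlon and Wibmer~\cite{PSW} that membership in radical difference ideals over a field of characteristic
zero is undecidable. We need one equation, integer coefficients and membership in the ideal itself, so we give a full
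proof. The device of detecting twisted conjugacy by fixed points, after adjoining a letter on which the automorphism
acts by conjugation, is taken from~\cite{BMMV}.

We do not treat automorphisms other than IA-automorphisms when $r=2$ or $d=2$, and we do not know whether the bounds in
Theorems~\ref{tame} and~\ref{fix} are optimal.

\medskip

We end the introduction with some notation and a lemma. Fix $r,d\geq 3$ and put
 $$
S=F/F^{(d)},\quad Q=F/F^{(d-1)},\quad B=F^{(d-1)}/F^{(d)}\leq S,\quad A=F^{(d-2)}/F^{(d-1)}\leq Q.
 $$
An element of $F$ and its images are denoted by the same letter. Recall that a group with a finite normal series whose
factors are torsion-free abelian is left-orderable, and that its integral group ring is an Ore domain (see Chapter~13
of~\cite{Pas}). By Theorem~\ref{magnus}, this applies to free solvable groups. The same theorem shows that $A$ and $B$
are free abelian groups, that $A$ is a torsion-free $\Z[Q/A]$-module, and that $B$ is a torsion-free $\Z Q$-module of
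rank $r-1$. We write $b\cdot u$ for the action of $b\in \Z Q$ on $u\in B$; thus $g\cdot u=gug^{-1}$.

By a \emph{derivation} we mean a map $\delta \colon F\to \Z Q$ with $\delta(gh)=\delta(g)+g\delta(h)$. Its values on
the basis can be prescribed arbitrarily, and it satisfies
\begin{equation}\label{conj}
\delta(gwg^{-1})=(1-gwg^{-1})\delta(g)+g\delta(w).
\end{equation}
On $F^{(d-1)}$ it is a homomorphism, so it factors through $S$. By~(\ref{conj}) its restriction to $B$ is
$\Z Q$-linear, and so $\delta(B)$ is a left ideal of $\Z Q$.

\begin{lem}\label{transv}
Let $1\neq u\in B$. For every derivation $\delta$ with $\delta(u)=0$, the formula
$\phi_{\delta}(g)=(\delta(g)\cdot u)g$ defines an automorphism of $S$ inducing the identity on $Q$, and
$\phi_{\delta}\phi_{\delta'}=\phi_{\delta+\delta'}$. For $b\in \Z Q$, we have $1\sim_{\phi_{\delta}} b\cdot u$ if and
only if $b\in \delta(F)$.
\end{lem}

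\demo We have $\phi_{\delta}(g)\phi_{\delta}(h)=\bigl((\delta(g)+g\delta(h))\cdot u\bigr)gh=\phi_{\delta}(gh)$. As
$\delta$ vanishes on $\Z Q\cdot u$, the map $\phi_{\delta}$ fixes this submodule pointwise. This gives the composition
rule, so $\phi_{-\delta}$ is the inverse of $\phi_{\delta}$. The last assertion holds because
$\phi_{\delta}(g)g^{-1}=\delta(g)\cdot u$ and $B$ is a torsion-free module. $\Box$

\section{The membership problem for a difference ideal}

Number the instructions of the machine in Theorem~\ref{minsky} by $1,\ldots ,N$, where $1$ is the initial instruction
and $N$ is the halting one. Every non-halting instruction either adds one to a counter and jumps, or tests a counter
for zero, subtracts one if it is not zero, and jumps according to the outcome. We add an instruction $0$ which reads a
bit $\varepsilon$. If $\varepsilon=1$, it adds one to the first counter and stays at $0$; if $\varepsilon=0$, it jumps
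to $1$. A bit is supplied at each step, and the other instructions ignore it.

Encode a configuration by the vector $c=(s_0,\ldots ,s_N,c_1,c_2)$, where $c_1,c_2$ are the counter values, and $s_i$
is $1$ for the current instruction and $0$ for the others. Let $c_*$ be the configuration with instruction $0$ and both
counters zero. If we start at $c_*$ and supply $n$ ones followed by a zero, the machine halts precisely when $n\in E$.
Let $b_j$ be $1$ if $c_j\neq 0$, and $0$ otherwise. The successor of a non-halting configuration is
$\Phi(c,\varepsilon,b_1,b_2)$ for some polynomial map $\Phi$ with integer coefficients. For instance, if instruction
$i$ tests the counter $j$, it contributes $-s_ib_j$ to the new value of $c_j$, and $s_ib_j$ and $s_i(1-b_j)$ to the
coordinates of its two targets.

Consider the tuple of variables $X=(c,\varepsilon,\iota,\bar c_1,\bar c_2,\hat c_1,\hat c_2)$, a second copy $X'$ of
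it, and the system
 $$
\begin{array}{c}
c'=\Phi(c,\varepsilon,c_1\bar c_1,c_2\bar c_2),\qquad \varepsilon^2=\varepsilon,\qquad \iota\,(c-c_*)=0,\qquad
s_N=0,\\[4pt]
c_j(1-c_j\bar c_j)=0,\qquad (c_j+1)\hat c_j=1\qquad (j=1,2).
\end{array}
 $$
After adding unused variables or trivial equations, we may assume that $X$ has $L$ entries and that the system reads
$G_l(X,X')=0$, $1\leq l\leq L$. A \emph{run} over a field is a sequence $X^{(0)},X^{(1)},\ldots$ of $L$-tuples of its
elements such that each pair $(X^{(i)},X^{(i+1)})$ solves the system. The run \emph{has input $n$} if $c^{(0)}=c_*$,
$\varepsilon^{(i)}=1$ for $i<n$, and $\varepsilon^{(n)}=0$.

\begin{lem}\label{run}
If $n\in E$, there is no run with input $n$ over any field. If $n\notin E$, there is a run with input $n$ over
$\mathbb{Q}$ with non-negative entries and $\iota^{(0)}=1$.
\end{lem}

\demo Take a run with input $n$. Each $\varepsilon^{(i)}$ is $0$ or $1$; supply these bits to the machine. We show by
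induction that $c^{(i)}$ is the image in the field of the true configuration at time $i$. Suppose this holds up to time
$i$. Since $s_N^{(i)}=0$, the machine has not halted. Let $k$ be the true value of the counter $j$ at time $i$. This
counter has taken all the values $0,\ldots ,k$, so the equation $(c_j+1)\hat c_j=1$ shows that $1,\ldots ,k+1$ are
non-zero in the field. Hence $c_j^{(i)}=0$ if and only if $k=0$, whatever the characteristic. It follows that
$c_j^{(i)}\bar c_j^{(i)}$ is the true value of $b_j$, which completes the induction. So the machine never halts, and
$n\notin E$.

Conversely, if $n\notin E$, use the true infinite computation. Put $\hat c_j=1/(c_j+1)$, let $\bar c_j$ be $1/c_j$ or
$0$ according as $c_j$ is non-zero or zero, and let $\iota^{(0)}=1$ and $\iota^{(i)}=0$ for $i>0$. $\Box$

\bigskip

We now store a run in the sequence $y_0,y_1,\ldots$, cut into blocks of length $p=2L+3$. The $i$-th block is meant to
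consist of $L+1$ zeros, a one, the tuple $X^{(i)}$, and another one. Accordingly, from now on $X^{(i)}$ denotes the
tuple of variables $(y_{ip+L+2},\ldots ,y_{ip+2L+1})$. For $k=ip+j$, with $i\geq 0$ and $0\leq j<p$, put
 $$
P_k=\left\{\begin{array}{ll} y_k & \mbox{if } 0\leq j\leq L,\\ y_k-1 & \mbox{if } j=L+1 \mbox{ or } j=2L+2,\\
G_l(X^{(i)},X^{(i+1)}) & \mbox{if } j=L+1+l,\ 1\leq l\leq L.\end{array}\right.
 $$
Then $P_{k+p}=\sigma^pP_k$, and the $X^{(i)}$ form a run whenever all the $P_k$ vanish. Define
 $$
h=1-y_{-p}\cdots y_{-1}y_0,\qquad e=h\prod_{i=0}^{L}(1-y_i),\qquad
g=y_0+\sum_{j=L+1}^{p-1}\sigma^{-j}\bigl(e\,(P_j-y_j)\bigr).
 $$
The polynomial $e$ detects the beginning of a block, and $g$ uses it to select one of the $P_k$. By a \emph{point} we
mean a sequence of values for the $y_k$, $k\in \Z$, in an arbitrary field.

\begin{lem}\label{select}
Let $k\geq 0$, and consider a point at which $\sigma^ih=0$ for $-p<i<0$ and $P_i=0$ for $0\leq i<k$. At this point
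$\sigma^kg=P_k$ and, if $k\geq 1$, also $\sigma^kh=1$.
\end{lem}

\demo We have $\sigma^kg=y_k+\sum_{j=L+1}^{p-1}(\sigma^{k-j}e)(\sigma^{k-j}P_j-y_k)$. Each index $i=k-j$ occurring here
satisfies $i>-p$ and $i+L<k$. If $i<0$, then $\sigma^ie=0$ because $\sigma^ih=0$. If $i\geq 0$ is not a multiple of
$p$, then one of $y_i,\ldots ,y_{i+L}$ equals $1$, and again $\sigma^ie=0$. If $i\geq 0$ is a multiple of $p$, then
$y_i=\cdots =y_{i+L}=0$ and $\sigma^ie=1$. Now let $j$ be the residue of $k$ modulo $p$. We get $\sigma^kg=y_k$ if
$j\leq L$, and $\sigma^kg=\sigma^{k-j}P_j$ otherwise. In both cases this is $P_k$.

If $k\geq 1$, there is a multiple $i\geq 0$ of $p$ with $k-p\leq i<k$. Then $y_i=0$, and so $\sigma^kh=1$. $\Box$

\bigskip

\noindent \emph{Proof of Proposition~\ref{diff}.} Let $f=\sigma^{-p}(hg)$, so that $I$ is generated by the
$\sigma^k(hg)$ with $k\geq -p$. We have $f\neq 0$, since $h\neq 0$ and $g$ takes the value $1$ at the constant sequence
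$1$. Lemma~\ref{select} and induction on $k$ give the following fact.

\smallskip

$(*)$ At a zero of $I$ where $y_0=0$ and $\sigma^ih=0$ for $-p<i<0$, all the $P_k$ vanish.

\smallskip

\noindent Put
 $$
\alpha_n=h\Bigl(\prod_{-p<i<0}\sigma^ig\Bigr)\,\iota^{(0)}\,\varepsilon^{(0)}\cdots
\varepsilon^{(n-1)}\,(1-\varepsilon^{(n)}).
 $$
Let $T_n$ be the finite set consisting of $y_0$, the $\sigma^ih$ for $-p<i<0$, the coordinates of $c^{(0)}-c_*$, the
$\varepsilon^{(i)}-1$ for $0\leq i<n$, and $\varepsilon^{(n)}$. By $(*)$, a common zero of $I$ and $T_n$ gives a run
with input $n$.

Consider a zero of $I$ at which $\alpha_n\neq 0$. There $\sigma^ih=0$ for $-p<i<0$, and $g=0$. Lemma~\ref{select} with
$k=0$ gives $y_0=0$, so we have a run by $(*)$. The remaining factors of $\alpha_n$ force this run to have input $n$.
Hence all of $T_n$ vanishes at our point. It follows that, for $\omega \in T_n$, the product $\alpha_n\omega$ vanishes
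at every zero of $I$. So it lies in every prime ideal containing $I$, that is, in the radical of $I$. By enumerating
$I$, we can therefore compute an integer $\nu\geq 1$ such that $(\alpha_n\omega)^{\nu}\in I$ for all $\omega\in T_n$.
We define $\beta_n=\alpha_n^{\nu}$.

Suppose that $\beta_n\notin I$. Then $\{\alpha : \alpha\beta_n\in I\}$ is a proper ideal containing $I$ and all the
$\omega^{\nu}$, $\omega\in T_n$. A maximal ideal above it provides a common zero of $I$ and $T_n$, and so a run with
input $n$. By Lemma~\ref{run}, $n\notin E$. This proves (i).

Suppose that $n\notin E$. Put $\eta_k=1$ for $k<0$, and fill the blocks with the rational run of Lemma~\ref{run}, so
that all the $P_k$ vanish. At this point, $\sigma^kh=0$ and $\sigma^kg=1$ for $k<0$, while $\sigma^kg=0$ for $k\geq 0$
by Lemma~\ref{select}. So every shift of $f$ vanishes. Also $h=1$, whence $\beta_n=1$. Finally, $h$ divides $\beta_n$,
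so $\sigma^k\beta_n=0$ for $k<0$. This proves (ii). $\Box$

\section{The twisted conjugacy problem}

Write $t=x_1$, and fix an element $m\in \langle x_1,x_2\rangle$ lying in $F^{(d-2)}$ but not in $F^{(d-1)}$. Since
$d\geq 3$, the elements $t^k$ and $t^kx_2$, $k\in \Z$, are pairwise distinct in $Q/A$. As $A$ is a torsion-free
$\Z[Q/A]$-module, the elements
 $$
a_k=t^kmt^{-k},\qquad a'_k=t^kx_2mx_2^{-1}t^{-k}\qquad (k\in \Z)
 $$
are independent in the abelian group $A$. So $y_k\mapsto a_k-a'_k-1$ embeds $\Z\{y\}$ in $\Z A$. We regard $\Z\{y\}$ as
a subring of $\Z A$; then $\sigma\alpha=t\alpha t^{-1}$ for $\alpha\in \Z\{y\}$. Let $\Sigma\subset \Z A$ be the set of
finite products of elements $a-1$ with $1\neq a\in A$.

The first of the next two lemmas will produce elements in the image of a derivation, and the second will exclude them.

\begin{lem}\label{ideal}
Let $\delta$ be a derivation, and let $J=\delta(B)$.
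\begin{itemize}
\item[(i)] If $w\in F^{(d-2)}$ and $\delta(w)=0$, then $(w-1)(gwg^{-1}-1)\delta(g)\in J$ for every $g\in F$.
\item[(ii)] Suppose that $\kappa,\kappa',\gamma,\gamma'\in \Z A$, and that $J$ contains $\kappa-\gamma t\kappa'$,
$\kappa'-\gamma' t\kappa$, $f\kappa$ and $f\kappa'$. Then $\beta_n\kappa\in J$ for every $n\in E$.
\end{itemize}
\end{lem}

\demo (i) Let $w'=gwg^{-1}$. By~(\ref{conj}), $\delta(w')=(1-w')\delta(g)$. The commutator $ww'w^{-1}w'^{-1}$ lies in
$F^{(d-1)}$, and its image under $\delta$ is $(w-1)\delta(w')$.

(ii) Modulo the left ideal $J$, we have
$(\sigma^{k+1}f)\kappa\equiv (\sigma^{k+1}f)\gamma t\kappa'=\gamma t(\sigma^kf)\kappa'$, and symmetrically for
$\kappa'$. By induction, $(\sigma^kf)\kappa$ and $(\sigma^kf)\kappa'$ lie in $J$ for all $k\geq 0$. Now apply
Proposition~\ref{diff}(i). $\Box$

\begin{lem}\label{module}
Let $n\notin E$ and $\gamma\in \Sigma$. There exist a left $\Z Q$-module $V$, on which every element of $\Sigma$ acts
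bijectively, and a vector $v\in V$ such that $fv=0$, $v=t\gamma v$, and the stabilizer of $\beta_n\gamma v$ in $Q$ is
trivial. In particular, $\beta_n\gamma v\neq 0$.
\end{lem}

\demo Let $(\eta_k)$ be as in Proposition~\ref{diff}(ii), and choose algebraically independent positive real numbers
$\theta_k$, $k\in \Z$. The numbers $\theta_k$ and $\theta_k+\eta_k+1$ are positive. They are multiplicatively
independent, being pairwise non-associate irreducibles of $\mathbb{Q}[\theta_k : k\in \Z]$. The group $A$ is countable
and torsion-free, and the multiplicative group $\mathbb{R}_{>0}$ is a rational vector space of uncountable dimension.
So there is an \emph{injective} homomorphism $\chi\colon A\to \mathbb{R}_{>0}$ with $\chi(a_k)=\theta_k+\eta_k+1$ and
$\chi(a'_k)=\theta_k$. Extend it to a ring homomorphism $\Z A\to \mathbb{R}$. Then $\chi(y_k)=\eta_k$, and $\chi$ has
no zero on $\Sigma$.

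Let $V$ be the space of all functions $v\colon Q\to \mathbb{R}$ with $v(aq)=\chi(a)v(q)$ for $a\in A$ and $q\in Q$, and
let $Q$ act by $(gv)(q)=v(qg)$. For $\alpha\in \Z A$ we have
\begin{equation}\label{diag}
(\alpha v)(q)=\chi(q\alpha q^{-1})\,v(q).
\end{equation}
As $\Sigma$ is invariant under conjugation, its elements act bijectively.

Define $v\in V$ to be zero outside $A\langle t\rangle$, with $v(1)=1$ and
 $$
v(t^k)=\chi(t^{k+1}\gamma t^{-k-1})\,v(t^{k+1})\qquad (k\in \Z).
 $$
These conditions determine $v$, whose support is all of $A\langle t\rangle$, and they say that $v=t\gamma v$. Since
$\chi(\sigma^kf)=0$ for all $k$, equation~(\ref{diag}) gives $fv=0$.

The support of $v_1=\beta_n\gamma v$ is the union of the cosets $At^k$ with $k$ in the set
$\Omega=\{k : \chi(\sigma^k\beta_n)\neq 0\}$, whose least element is $0$. Suppose that $qv_1=v_1$. Then
$v_1(q)=v_1(1)\neq 0$, so $q\in At^k$ for some $k$. Comparing supports gives $\Omega+k=\Omega$, and hence $k=0$. Thus
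$q\in A$ and $\chi(q)=1$, so $q=1$. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{main}.} Put
 $$
w=x_3mx_3^{-1},\qquad \gamma=(w-1)(x_1wx_1^{-1}-1)(x_2wx_2^{-1}-1)\in \Sigma.
 $$
Take a derivation $\delta_0$ with $\delta_0(x_1)=1-t\gamma$ and $\delta_0(x_2)=f$. Let $\rho\in \Sigma$ be the product
of the elements $q^{-1}mq-1$, as $q$ runs over the support of $\delta_0(m)$. For each such $q$ we have
$q\rho\in (m-1)\Z Q$, so $\delta_0(m)\rho=(m-1)c$ for some $c\in \Z Q$. Define a derivation $\delta$ by
 $$
\delta(x_1)=(1-t\gamma)\rho,\qquad \delta(x_2)=f\rho,\qquad \delta(x_3)=x_3c,\qquad \delta(x_i)=0\quad (i>3).
 $$
Since $m\in \langle x_1,x_2\rangle$, we have $\delta(m)=\delta_0(m)\rho=(m-1)c$. By~(\ref{conj}),
 $$
\delta(w)=(1-w)x_3c+x_3(m-1)c=0.
 $$
Let $b_n=\beta_n\gamma\rho$. We claim that $b_n\in \delta(F)$ if, and only if, $n\in E$.

Put $\kappa=\gamma\rho$. By Lemma~\ref{ideal}(i), the left ideal $\delta(B)$ contains
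$\gamma\delta(x_1)=\kappa-\gamma t\kappa$ and $\gamma\delta(x_2)=f\kappa$. So Lemma~\ref{ideal}(ii), with
$\kappa'=\kappa$ and $\gamma'=\gamma$, shows that $b_n\in \delta(B)$ when $n\in E$.

Suppose now that $n\notin E$. Take $V$ and $v$ from Lemma~\ref{module}, and let $v'\in V$ satisfy $\rho v'=v$. The
elements $g\in F$ with $\delta(g)v'=0$ form a subgroup. It contains $x_1$ and $x_2$, and hence $m$. So $(m-1)cv'=0$,
which gives $cv'=0$. Thus the subgroup also contains $x_3$, and is all of $F$. We have shown that
\begin{equation}\label{kill}
\delta(F)v'=0,\qquad b_nv'=\beta_n\gamma v\neq 0.
\end{equation}
This proves the claim.

The module $B$ has rank $r-1\geq 2$ over the Ore domain $\Z Q$, so the linear map $\delta\colon B\to \Z Q$ is not
injective. Fix $1\neq u\in B$ with $\delta(u)=0$, and let $\phi=\phi_{\delta}$. A word representing $j_n=b_n\cdot u$
can be computed from $n$. By Lemma~\ref{transv} and the claim, $1\sim_{\phi}j_n$ if and only if $n\in E$.

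In $S\rtimes_{\phi}\Z$, the conjugates of $\tau$ are the elements $g\tau g^{-1}=g\phi(g)^{-1}\tau$ with $g\in S$. So
$j_n^{-1}\tau$ is conjugate to $\tau$ if and only if $n\in E$. The word problem in this group reduces to that in $S$.
Its quotient by $B$ is $Q\times \Z$, so its derived length is $d$. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{aut}.} Keep the notation above, and define automorphisms $\phi_n$ of $S$ by
 $$
\phi_n(g)=j_n^{-1}\phi(g)j_n=\bigl((\delta(g)+(g-1)b_n)\cdot u\bigr)g.
 $$
If $n\in E$, then $j_n=\phi(h)h^{-1}$ for some $h\in S$, and $\phi_n(g)=h\phi(h^{-1}gh)h^{-1}$. So $\phi_n$ is
conjugate to $\phi$.

Let $n\notin E$, and suppose that $\phi_n(g)=g$. Then $\delta(g)+(g-1)b_n=0$. Applying this to $v'$ and
using~(\ref{kill}), we see that $g$ stabilizes $\beta_n\gamma v$. By Lemma~\ref{module}, $g\in B$. Thus all the fixed
points of $\phi_n$ lie in the characteristic subgroup $B$. But $\phi$ fixes $w\notin B$, so $\phi_n$ is not conjugate
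to $\phi$ in $\Aut(S)$. $\Box$

\bigskip

To obtain a tame automorphism, we need a derivation whose value at $x_i$ can be written without the letter $x_i$. From
now on, assume that $r\geq 5$, and let $u\in \langle x_1,x_2\rangle$ be an element of $F^{(d-1)}$ not lying in
$F^{(d)}$. Put $\gamma_i=(m-1)(x_imx_i^{-1}-1)$ for $i=3,4,5$, and
 $$
c_1=c_2=0,\qquad c_3=(1-t\gamma_4)\gamma_5,\qquad c_4=(1-t\gamma_3)\gamma_5,\qquad c_5=f.
 $$
We redefine $b_n$ to be $\beta_n\gamma_3\gamma_5$. Let $\pi$ be the endomorphism of $\Z Q$ which fixes $x_1$ and $x_2$
and sends the other generators to $1$.

\begin{lem}\label{five}
Let $\delta$ be a derivation with $\delta(x_i)=c_i$ for $i\leq 5$, and $\pi(\delta(x_i))=0$ for $i>5$. Then
$\delta(u)=0$, and $b_n\in \delta(F)$ if and only if $n\in E$.
\end{lem}

\demo The derivation vanishes on $\langle x_1,x_2\rangle$, which contains $u$ and $m$. Put $\kappa=\gamma_3\gamma_5$
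and $\kappa'=\gamma_4\gamma_5$. By Lemma~\ref{ideal}(i) with $w=m$, the left ideal $\delta(B)$ contains
 $$
\gamma_3c_3=\kappa-\gamma_3t\kappa',\qquad \gamma_4c_4=\kappa'-\gamma_4t\kappa,\qquad \gamma_5c_5=\gamma_5f,
 $$
and so also $f\kappa$ and $f\kappa'$. By Lemma~\ref{ideal}(ii), it contains $b_n$ when $n\in E$.

Let $n\notin E$. Note that $\pi$ fixes $t$ and $\Z\{y\}$, and sends every $\gamma_i$ to $\gamma=(m-1)^2$. Apply
Lemma~\ref{module} to this $\gamma$, and let $v'$ satisfy $\gamma v'=v$. The elements $g\in F$ with
$\pi(\delta(g))v'=0$ form a subgroup containing all the $x_i$. As $\pi(b_n)v'=\beta_n\gamma v\neq 0$, we conclude that
$b_n\notin \delta(F)$. $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{tame}.} Let $F_5=\langle x_1,\ldots ,x_5\rangle$. For $i=3,4,5$, the element
$c_i\cdot u$ is represented by a word $W_i\in F_5$ not involving $x_i$; we take $W_5\in \langle x_1,x_2\rangle$.
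Sending $x_i$ to $W_ix_i$ and fixing the other generators defines an automorphism of $F$. It induces $\phi_{\delta_i}$
on $S$, where $\delta_i$ takes the value $c_i$ at $x_i$ and vanishes on the other generators. By Lemma~\ref{transv},
$\phi=\phi_{\delta_3+\delta_4+\delta_5}$ is the product of these three automorphisms, so it is tame. By
Lemmas~\ref{transv} and~\ref{five}, $1\sim_{\phi}b_n\cdot u$ if and only if $n\in E$. The assertions about
$S\rtimes_{\phi}\Z$ follow as before. $\Box$

\section{The fixed point problem}

We keep the notation of Lemma~\ref{five} and the words $W_i$. We assume that $r\geq 7$ and $d\geq 3$, and prove
Theorem~\ref{fix} for the group $S_{r,d+1}$. The automorphism just constructed has many fixed points, so our first task
is to perturb it by elements of $F^{(d)}$ in order to destroy them in the larger group. We shall use the chain rule
for an automorphism $\psi$ of $F$,
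\begin{equation}\label{chain}
D(\psi(g))=\psi(Dg)\,M_{\psi},
\end{equation}
where $M_{\psi}$ is the Jacobian matrix, with rows $D(\psi(x_i))$, and $\psi$ is applied entrywise to $Dg$.

Let
 $$
U=\{b\in B : \alpha\cdot b\in \Z Q\cdot u \mbox{ for some } 0\neq \alpha\in \Z Q\},\qquad \overline{S}=S/U.
 $$
Because $\Z Q$ is an Ore domain, $U$ is a submodule of $B$ and $B/U$ is torsion-free. So $\overline{S}$ is
left-orderable and $\Z\overline{S}$ is an Ore domain. A derivation $\delta$ with $\delta(u)=0$ vanishes on $U$. Hence
$\phi_{\delta}$ fixes $U$ pointwise, and it induces the identity on $\overline{S}$.

\begin{lem}\label{perturb}
There is an automorphism $\psi$ of $F_5$ with the following properties.
\begin{itemize}
\item[(i)] For $i\leq 5$, the image of $\psi(x_i)$ in $S$ is $(c_i\cdot u)x_i$.
\item[(ii)] Let $\overline{M}$ be the $5\times 5$ Jacobian matrix of $\psi$ over $\Z\overline{S}$. If
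$\eta\in (\Z\overline{S})^5$ satisfies $\eta\overline{M}=\eta$, and $\partial\eta=g-1$ for some $g\in \overline{S}$,
then $\eta=0$.
\end{itemize}
\end{lem}

\demo A non-zero row in $\ker\partial$, over any of the domains $\Z Q$, $\Z S$ and $\Z\overline{S}$, has at least two
non-zero entries. In particular, $\partial u/\partial x_1\neq 0$ in $\Z Q$. It follows that every non-trivial element
of $U$ has non-zero $x_1$-derivative in $\Z Q$. So the subgroup $\langle x_2,\ldots ,x_r\rangle$ of $S$ embeds in
$\overline{S}$.

Choose words $w\in \langle x_3,x_4\rangle$, $w_3\in \langle x_2,x_4\rangle$ and $w_4\in \langle x_3,x_5\rangle$, all
lying in $F^{(d)}$ but not in $F^{(d+1)}$. By Theorem~\ref{magnus} and the previous paragraph, each of them has
non-zero derivatives in $\Z\overline{S}$ with respect to both of its letters. The $x_1$-derivative of $W_5$ is also
non-zero in $\Z\overline{S}$, since its image in $\Z Q$ is $f\,\partial u/\partial x_1$. For the rest of this proof,
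rows are taken over $\Z\overline{S}$ and have length $5$. Looking in turn at the columns $1$, $2$, $5$ and $3$, we see
that $DW_5$, $Dw_3$, $Dw_4$ and $Dw$ are left linearly independent over the division ring of fractions $\mathcal{D}$ of
$\Z\overline{S}$.

We claim that, for some integer $k$, the rows
\begin{equation}\label{rows}
Dw,\qquad DW_3+kDw_3,\qquad DW_4+kDw_4,\qquad DW_5
\end{equation}
are independent too. Take a linear map $\mathcal{D}^5\to \mathcal{D}^2$ which kills $Dw$ and $DW_5$, and sends
$Dw_3,Dw_4$ to the standard basis. The images of the two middle rows form a matrix $C+k\,{\rm Id}$, with $C$
independent of $k$. Eigenvectors for distinct central eigenvalues are independent, so this matrix is singular for at
most two integers $k$. Any other value will do.

Fix such a $k$, and put
 $$
Y_1=w^3,\qquad Y_2=w^{-2},\qquad Y_3=W_3w_3^k,\qquad Y_4=W_4w_4^k,\qquad Y_5=W_5.
 $$
The word $Y_i$ does not involve $x_i$, so there is an automorphism $\mu_i$ sending $x_i$ to $Y_ix_i$ and fixing the
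other generators. Let $\psi=\mu_5\mu_4\mu_3\mu_2\mu_1$. Since $w$, $w_3$ and $w_4$ are trivial in $S$, property (i)
follows as in the proof of Theorem~\ref{tame}.

All the words $W_i$ and $Y_i$ are trivial in $\overline{S}$, and the $\mu_i$ act trivially there. So $DY_1=3Dw$,
$DY_2=-2Dw$, and $DY_3,DY_4,DY_5$ are the last three rows in~(\ref{rows}). By~(\ref{chain}), we have
$\eta\overline{M}=\eta^{(5)}$, where
 $$
\eta^{(0)}=\eta,\qquad \eta^{(i)}=\eta^{(i-1)}+\lambda_iDY_i,
 $$
and $\lambda_i$ is the $i$-th entry of $\eta^{(i-1)}$. Suppose that $\eta\overline{M}=\eta$. Then
$\sum_i\lambda_iDY_i=0$, so $3\lambda_1=2\lambda_2$ and $\lambda_3=\lambda_4=\lambda_5=0$. Consequently
$\eta^{(2)}=\eta^{(3)}=\eta^{(4)}=\eta$, and the last three entries of $\eta$ vanish. Its first two entries are
$\lambda_1$ and $\lambda_2$, because $w$ does not involve $x_2$. With $\zeta=\lambda_2-\lambda_1$, we get
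 $$
\eta=(2\zeta,3\zeta,0,0,0),\qquad \partial\eta=\zeta\,(2x_1+3x_2-5).
 $$
Suppose that $\zeta\neq 0$. Fix a left order on $\overline{S}$, let $s$ be the largest of $1,x_1,x_2$, and choose $q$
in the support of $\zeta$ with $qs$ as large as possible. The element $qs$ occurs exactly once when the product is
expanded. So its coefficient in $\partial\eta$ is a non-zero multiple of $2$, $3$ or $5$, and $\partial\eta$ is not of
the form $g-1$. $\Box$

\bigskip

The next lemma lifts property (ii) from $\overline{S}$ to $S$, where the chain rule is only semilinear. Let $M$ be the
Jacobian matrix of $\psi$ over $\Z S$.

\begin{lem}\label{lift}
Let $\delta$ be a derivation with $\delta(u)=0$, and let $g\in F$. Suppose that, over $\Z S$, we have
$Dg=(\xi,0,\ldots ,0)$ with $\xi\in (\Z S)^5$ and $\phi_{\delta}(\xi)M=\xi$. Then $\xi=0$.
\end{lem}

\demo Let $\Delta$ be the augmentation ideal of $\Z U$, and let $K$ be the kernel of $\Z S\to \Z\overline{S}$. Then
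$K^l=\bigoplus_s\Delta^ls$, where $s$ runs over a transversal for $U$ in $S$. The group $U$ is free abelian, so
$\bigcap_l\Delta^l=0$ and each $\Delta^l/\Delta^{l+1}$ is free abelian. Therefore $\bigcap_lK^l=0$, and
 $$
K^l/K^{l+1}\cong (\Delta^l/\Delta^{l+1})\otimes_{\Z}\Z\overline{S}
 $$
is a free right $\Z\overline{S}$-module. As $\phi_{\delta}$ is the identity on $U$ and on $\overline{S}$, it acts
trivially on this module.

Suppose that $\xi\neq 0$, and let $l\geq 0$ be largest such that all the entries of $\xi$ lie in $K^l$. If $l=0$, the
image $\eta$ of $\xi$ over $\Z\overline{S}$ is non-zero, and satisfies $\eta\overline{M}=\eta$ and $\partial\eta=g-1$.
This contradicts Lemma~\ref{perturb}(ii).

If $l\geq 1$, then $Dg$ vanishes over $\Z Q$. By Theorem~\ref{magnus}, $g\in F^{(d)}$, and so $\partial\xi=0$. Reduce
$\xi$ modulo $K^{l+1}$, and apply to its entries a coordinate function of the free module $K^l/K^{l+1}$, chosen so that
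the resulting row $\eta$ is non-zero. Then $\eta\overline{M}=\eta$ and $\partial\eta=0$, which again contradicts
Lemma~\ref{perturb}(ii). $\Box$

\bigskip

\noindent \emph{Proof of Theorem~\ref{fix}.} Given $n$, compute a word $j_n\in F_5$ representing $b_n\cdot u$ in $S$.
As in~\cite{BMMV}, we extend $\psi$ by conjugating the additional letters: let $\psi_n\in \Aut(F)$ agree with $\psi$ on
$F_5$, and let $\psi_n(x_i)=j_nx_ij_n^{-1}$ for $i>5$. It induces a tame IA-automorphism of $S_{r,d+1}$, which we claim
has a non-trivial fixed point if, and only if, $n\in E$.

On $S$, the automorphism $\psi_n$ induces $\phi_{\delta}$, where $\delta(x_i)=c_i$ for $i\leq 5$ and
$\delta(x_i)=(1-x_i)b_n$ for $i>5$. Lemma~\ref{five} applies to this derivation. Consider the permutation
$\Theta(q)=\phi_{\delta}(q)j_n$ of the set $S$. Since $\phi_{\delta}$ fixes $j_n$, we have
 $$
\Theta^k(q)=\phi_{\delta}^k(q)j_n^k=\bigl(k(\delta(q)+qb_n)\cdot u\bigr)q.
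 $$
For $k\geq 1$, this equals $q$ exactly when $\delta(q^{-1})=b_n$. So, by Lemma~\ref{five}, $\Theta$ has a fixed point
if $n\in E$, and has no periodic point if $n\notin E$.

Let $n\in E$, and take $q\in F$ with $\psi_n(q)j_n\equiv q$ modulo $F^{(d)}$. Choose $z\in \langle x_6,x_7\rangle$ in
$F^{(d)}$ but not in $F^{(d+1)}$. Since $F^{(d)}/F^{(d+1)}$ is abelian,
 $$
\psi_n(qzq^{-1})=(\psi_n(q)j_n)\,z\,(\psi_n(q)j_n)^{-1}\equiv qzq^{-1}\pmod{F^{(d+1)}}.
 $$
So $qzq^{-1}$ is a non-trivial fixed point in $S_{r,d+1}$.

Let $n\notin E$, and suppose that $\psi_n(g)\equiv g$ modulo $F^{(d+1)}$. Over $\Z S$, write
$Dg=(\xi_1,\ldots ,\xi_r)$; by Theorem~\ref{magnus}, this row equals $D(\psi_n(g))$. For $i>5$, the only non-zero entry
in the $i$-th column of the Jacobian of $\psi_n$ is the diagonal entry $j_n$. So~(\ref{chain}) gives
$\xi_i=\phi_{\delta}(\xi_i)j_n$. Then $\Theta$ permutes the finite support of $\xi_i$, which must therefore be empty.
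The first five columns now give $\phi_{\delta}(\xi)M=\xi$ for $\xi=(\xi_1,\ldots ,\xi_5)$. By Lemma~\ref{lift},
$Dg=0$, and hence $g\in F^{(d+1)}$. This proves the claim and, since $E$ is not recursive, the theorem. $\Box$

\end{document}
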